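\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Measuring the pion gluon distribution at the LHC without the pion flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy quark photoproduction with a leading neutron was recently proposed as a probe of the pion gluon distribution at the LHC. The existing predictions are of leading order, and the charm-to-bottom ratio suggested to stabilize them still depends on the photon flux and on the quark masses. We construct a ratio of weighted pair cross sections at two beam energies in which the photon flux, the pion flux, the absorptive factor, the quark mass and the hard and soft corrections all cancel. Assuming Sullivan factorization with energy-independent but otherwise arbitrary fluxes, we calculate this ratio analytically at next-to-leading order, at leading power in the back-to-back limit. It equals the ratio of the gluon distribution at two known values of $x$ and a known scale, up to one quark term, which is at most $3.2\%$ at 2 GeV where gluons dominate. We give a closed formula for the distribution itself, normalized by the gluon momentum fraction, and show that one beam energy cannot suffice if the fluxes and the hard factor are left free. We also correct the relation between pair rapidity and photon energy used in the earlier predictions.
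\end{abstract}

\maketitle

\section{Introduction}

Ultraperipheral collisions (UPCs) have turned the LHC into a photon--hadron collider with energies beyond those of HERA~\cite{upc}. Inclusive charm photoproduction has been measured in these collisions~\cite{CMS}. For untagged targets it has been calculated at next-to-leading order (NLO)~\cite{CIS,BM}, and the correlations of the heavy quark pair have been studied with soft gluon resummation~\cite{unified,Huang}. Much less is known about the gluons in the pion. At small $x$ the information comes from leading neutron data at HERA~\cite{ZEUS,H1}, interpreted as scattering off the pion cloud of the proton~\cite{Sullivan}. These data measure the product of a pion structure function, a pion flux and an absorptive factor~\cite{abs}, and the two flux normalizations considered in Ref.~\cite{ZEUS} differ by about a factor of two. The latest global analysis fits a parameterized flux together with the parton distributions~\cite{JAM}, and the uncertainty of the gluon is under debate~\cite{Fantomas,JAM}.

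Gon\c{c}alves, de Souza and Spiering~\cite{GSS} proposed to reach smaller $x$ through heavy quark photoproduction with a leading neutron in $pp$ and $pPb$ collisions. Using direct photons at leading order (LO), a model for the pion flux and a constant absorptive factor, they found large cross sections that are sensitive to the pion gluon. They suggested the ratio of the charm and bottom rapidity distributions as a way to reduce the model dependence. To our knowledge this is the only calculation of the process.

The aim of this paper is to turn that sensitivity into a determination. We define a weighted cross section for one heavy flavor and take its ratio $R$ at the squared energies $\rho s$ and $s$. Our main result is that, at NLO and leading power,
\begin{equation}
R(x)=\frac{\cG(x/\rho)}{\cG(x)},\qquad
\cG(x)=G(x,\mu_0)+\frac{2\alpha_s(\mu_0)}{3\pi}\int_x^1 dy\,y\,\Sigma(x/y,\mu_0).
\label{main}
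\end{equation}
Here $G=xg^\pi$ and $\Sigma=x\sum_q(q^\pi+\bar q^\pi)$ are $\overline{\rm MS}$ distributions, $x$ is measured, and $\mu_0$ is fixed by the weight. No flux, absorptive factor, quark mass or parton density of the photon appears, and no functional form is assumed for $G$. We then recover $\cG$ itself from the same data and one external number.

The construction uses several known ideas. Reconstructing $x$ from the mass and rapidity of the pair goes back to Ref.~\cite{FMNR}. Ratios at fixed partonic kinematics were proposed for the proton gluon in Ref.~\cite{FR}, and ratios at two LHC energies in Ref.~\cite{CMN}. The cancellation of soft factors in ratios of Fourier-weighted cross sections was exploited in Refs.~\cite{BGMP,BV}. The small transverse momentum limit of heavy quark pair production is known~\cite{ZSY,CGT,Zhang,CEMS}, as is the one-loop collinear coefficient in Eq.~(\ref{main})~\cite{CG}. What we add is an observable that isolates this coefficient for a pion target of unknown flux, the bound on its NLO correction, and the reconstruction of the distribution.

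Section~\ref{sec:form} states the factorization hypothesis and defines the observable. In Sec.~\ref{sec:res} we reexamine the observables of Ref.~\cite{GSS}, derive Eq.~(\ref{main}), invert it and discuss its limitations. Section~\ref{sec:sum} collects the conclusions.

\section{Formalism}
\label{sec:form}

Let the photon be emitted by a hadron with momentum $P_1$ per nucleon, moving towards positive rapidity. The target proton has momentum $P_2$, with $s=2P_1\cdot P_2$. It turns into a neutron with momentum fraction $x_L=1-z$ at momentum transfer $t$. In $pp$ collisions the neutron identifies the target. We write the Sullivan approximation as
\begin{equation}
\frac{d\sigma}{dz\,dt}=\sum_{k,a}\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,
\Phi_k(x_1,z,t)\,F_a(x_2,\mu)\,d\hat\sigma_{ka}(x_1P_1,\,x_2zP_2),
\label{fact}
\end{equation}
where $F_a=xf_a^\pi$ is the momentum density of parton $a$ in the pion. The index $k$ denotes the photon or one of its partons. The scale dependence of $\Phi_k$ and $\hat\sigma_{ka}$ is implicit.

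Our hypothesis is that Eq.~(\ref{fact}) holds with functions $\Phi_k$ that do not depend on $s$. They need not be known. In particular, absorption may depend on $x_1$, $z$ and $t$, on the heavy flavor, and on whether the photon is direct or resolved.

The model of Ref.~\cite{GSS} is a special case. It retains only
\begin{equation}
\Phi_\gamma=\cK\,n(x_1)\,f_{\pi/p}(z,t),
\end{equation}
where $\cK$ is a constant, $f_{\pi/p}$ is the pion flux, and $n=\omega\,dN/d\omega$ is the flux of photons with energy $\omega=x_1\sqrt s/2$. Besides $x_1$, the nuclear and proton photon fluxes used there involve only the combinations
\begin{equation}
\bar\eta=\frac{\omega(R_A+R_p)}{\gamma_L}=x_1m_N(R_A+R_p),\qquad
Q^2_{\min}=\frac{\omega^2}{\gamma_L^2(1-x_1)}=\frac{x_1^2m_N^2}{1-x_1},
\end{equation}
where $R_{A,p}$ are the radii and $\gamma_L=\sqrt s/2m_N$. Both are independent of $s$ at fixed $x_1$.

Let $p_1$ and $p_2$ be the momenta of the heavy quark and antiquark, of mass $m_Q$. The pair has mass $M$, rapidity $Y$ in the nucleon--nucleon center-of-mass frame, and transverse momentum $\bm q_T$. We define
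\begin{equation}
x_+=\frac{Me^{Y}}{\sqrt s},\qquad
x=\frac{Me^{-Y}}{z\sqrt s}=\frac{M^2}{x_+zs},\qquad
\tau=\frac{p_1^+}{p_1^++p_2^+},\qquad
\bm P_T=\frac{\bm p_{1T}-\bm p_{2T}}{2}.
\label{kin}
\end{equation}
At LO one has $\bm q_T=0$, $x_1=x_+$, $x_2=x$ and $M^2=(m_Q^2+P_T^2)/\tau\bar\tau$, with $\bar\tau=1-\tau$. The Born subprocesses are $\gamma g$, $gg$ and $q\bar q\to Q\bar Q$. We need two of them explicitly~\cite{GR,NDE}. With $\beta=4m_Q^2/M^2$,
\begin{align}
\frac{d\hat\sigma_{\gamma g}}{d\tau}&=\frac{\pi\alpha_{em}\alpha_se_Q^2}{M^2}\,h_\gamma(\tau),&
h_\gamma&=\frac{1}{\tau\bar\tau}\left[\tau^2+\bar\tau^2+\beta-\frac{\beta^2}{4\tau\bar\tau}\right],
\label{borng}\\
\frac{d\hat\sigma_{q\bar q}}{d\tau}&=\frac{4\pi\alpha_s^2}{9M^2}\,h_q(\tau),&
h_q&=\tau^2+\bar\tau^2+\frac{\beta}{2}.
\end{align}

Our observable is the weighted cross section
\begin{equation}
D(x_+,M,z,t;s)=\int d\tau\,w(\tau)\int d^2q_T\,\cos(\bm b\cdot\bm q_T)\,
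\frac{d\sigma}{dY\,d\ln M^2\,d\tau\,d^2q_T\,dz\,dt}.
\label{D}
\end{equation}
The transverse vector $\bm b$ has a fixed length and, in each event, makes an angle $\phi=\pi/4$ with $\bm P_T$. This angle will remove the linear polarization of the gluon. The length defines the scale
\begin{equation}
\mu_0=2e^{-\gamma_E}/b,\qquad \Lambda_{\rm QCD}\ll\mu_0\ll P_T .
\end{equation}
The function $w$ will remove quark annihilation. It is supported where $P_T\gg\mu_0$ and satisfies
\begin{equation}
\int d\tau\,w\,h_q=0,\qquad \int d\tau\,w\,h_\gamma\neq0 .
\label{w}
\end{equation}
Since $h_\gamma/h_q$ is not constant, a weighted difference of two bins in $\tau$ meets both conditions. Finally,
\begin{equation}
R(x)=\frac{D(x_+,M,z,t;\rho s)}{D(x_+,M,z,t;s)},\qquad \rho>1,
\label{R}
\end{equation}
where $x$ refers to the lower energy. The two measurements use the same pair mass and neutron kinematics, and their rapidities differ by $\frac12\ln\rho$. We work at points where the Born value of $D$ does not vanish.

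\section{Results}
\label{sec:res}

We first examine what the observables of Ref.~\cite{GSS} measure. The rapidity distribution is obtained there by setting $\omega=m_Qe^Y$ in the total photoproduction cross section. It is therefore a distribution in $Y_\gamma\equiv\ln(\omega/m_Q)$. By Eq.~(\ref{kin}), the rapidity of the pair in the LO direct process is instead
\begin{equation}
Y=Y_\gamma-\ln\frac{M}{2m_Q}\le Y_\gamma .
\label{shift}
\end{equation}
For a given photon direction, identifying the two overestimates the cross section above any rapidity cut, whatever the gluon distribution.

To find the size of the shift, take $G=g_0(\mu)x^{-\lambda}$ at a fixed scale and a photon--pion energy $W\gg m_Q$. In $\sigma_{\gamma\pi}=\int d\ln M^2\,\hat\sigma_{\gamma g}\,G(M^2/W^2)$, substitute $M^2=m_Q^2/(u\tau\bar\tau)$. Equation~(\ref{borng}) then gives
\begin{align}
\sigma_{\gamma\pi}&\simeq\frac{\pi\alpha_{em}\alpha_se_Q^2}{m_Q^2}\,g_0
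\left(\frac{W^2}{m_Q^2}\right)^{\lambda}J(\lambda),
\label{sig}\\
J(\lambda)&=\int_0^1\!du\int_0^1\!d\tau\,(u\tau\bar\tau)^\lambda
\left[1-2\tau\bar\tau+4\tau\bar\tau u(1-u)\right]\nonumber\\
&=\frac{\Gamma(\lambda+1)^2}{\Gamma(2\lambda+2)}\,
\frac{\lambda^3+9\lambda^2+20\lambda+14}{(\lambda+1)(\lambda+2)(\lambda+3)(2\lambda+3)},
\label{J}
\end{align}
which is the known moment of the Born cross section~\cite{CCH}. The mean shift at fixed $\omega$ is
\begin{equation}
\langle Y_\gamma-Y\rangle=-\frac12\frac{d\ln J}{d\lambda}-\ln2 .
\end{equation}
It decreases with $\lambda$, because $d^2\ln J/d\lambda^2$ is a variance. It equals $43/28-\ln2=0.84$ at $\lambda=0$ and $0.56$ at $\lambda=1/2$.

With a common exponent and $\mu=2m_Q$, Eq.~(\ref{sig}) also gives the charm-to-bottom ratio at equal $Y_\gamma$, for one photon direction:
\begin{equation}
R_{c/b}=4\,\frac{n(2m_ce^{Y_\gamma}/\sqrt s)}{n(2m_be^{Y_\gamma}/\sqrt s)}\;
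\frac{\alpha_s(2m_c)\,g_0(2m_c)}{\alpha_s(2m_b)\,g_0(2m_b)}
\left(\frac{m_b}{m_c}\right)^{2+\lambda}.
\label{cb}
\end{equation}
In this limit the whole rapidity dependence comes from the photon flux. The exponent enters through a power of the mass ratio, and for $\lambda=0.3$ this factor changes by $39\%$ when $m_c$ is lowered from 1.5 to 1.3 GeV.

We now calculate the ratio (\ref{R}), for arbitrary pion distributions. We show that
\begin{equation}
D(x_+,M,z,t;s)=A(x_+,M,z,t)\,\cG(x),
\label{DA}
\end{equation}
where $A$ does not depend on $s$. Counting the parton densities of the photon as $O(\alpha_{em})$, Eq.~(\ref{DA}) includes all leading-power terms through order $\alpha_{em}\alpha_s^2$. It also includes the $O(\alpha_s)$ corrections to resolved gluon fusion. The omitted perturbative terms have relative order $\alpha_s^2$ or $\alpha_s/(bP_T)$, up to logarithms.

Insert Eq.~(\ref{fact}) in Eq.~(\ref{D}) and put $x_1=x_+/y'$ and $x_2=x/y$. In the frame where the pair has zero rapidity, the incoming partons have energies $M/2y'$ and $M/2y$. The weight is invariant under longitudinal boosts. Hence
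\begin{equation}
D=\sum_{k,a}\int dy'\,dy\;\Phi_k(x_+/y',z,t)\;c_{ka}(y',y;M,b)\;F_a(x/y,\mu),
\label{conv}
\end{equation}
with coefficients $c_{ka}$ that depend neither on $s$ nor on $Y$. Any term in $c_{kg}$ proportional to $\delta(1-y)$ therefore gives $G(x,\mu)$ times a factor that is the same at both energies. Such terms need not be calculated. At Born level, Eq.~(\ref{w}) removes the $q\bar q$ channel and leaves
\begin{equation}
D^{(0)}=A_0\,G(x,\mu),\qquad
A_0=\sum_{k=\gamma,g}\Phi_k(x_+,z,t)\int d\tau\,w\,\frac{d\hat\sigma_{kg}}{d\tau}.
\end{equation}

At the next order, the $\bm q_T$ spectrum consists of terms singular as $\delta^2(\bm q_T)$ or $1/q_T^2$, up to logarithms, and an integrable remainder. With massive final particles the remainder can behave as $1/q_T$~\cite{BGT}, so its Fourier transform is suppressed by $1/(bP_T)$. The singular terms come from virtual corrections, soft gluons and emission collinear to an incoming parton. Each is attached to one of the three Born subprocesses~\cite{ZSY,CGT}. The quark mass excludes final-state collinear singularities. We treat the terms in turn.

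(i) \emph{Terms attached to $q\bar q\to Q\bar Q$.} These include the direct process in which $\gamma\to q\bar q$ is followed by annihilation with a parton of the pion. A quark produced by a collinear splitting carries no azimuthal spin correlation. All the collinear terms are thus proportional to $h_q(\tau)$ and vanish by Eq.~(\ref{w}). The soft and virtual corrections to resolved annihilation are of order $\alpha_{em}\alpha_s^3$.

(ii) \emph{Virtual, soft and photon-side collinear terms attached to $\gamma g$ or $gg$ fusion.} At leading power the radiation takes no part of the large light-cone momentum of the gluon from the pion. These terms are proportional to $\delta(1-y)$.

(iii) \emph{Emission collinear to the pion.} Parton $a$ emits a parton with transverse momentum $\bm k=-\bm q_T$ and becomes a gluon with a fraction $y<1$ of its momentum. In $4-2\epsilon$ dimensions, the polarization matrix of this gluon, including the weight, is
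\begin{equation}
\frac{\alpha_s}{2\pi}\sum_a\int dy\,F_a(x/y)\,
\frac{(\mu^2e^{\gamma_E})^\epsilon}{\pi^{1-\epsilon}}
\int\frac{d^{2-2\epsilon}k}{k^2}\,e^{i\bm b\cdot\bm k}\,P_a^{ij}.
\end{equation}
The standard splitting tensors~\cite{CS} are
\begin{gather}
P_a^{ij}=\left[P_{ga}(y)-\epsilon\,C_F\,y\,\delta_{aq}\right]\frac{\delta^{ij}}{2-2\epsilon}
+2C_a\frac{1-y}{y}\left(\frac{k^ik^j}{k^2}-\frac{\delta^{ij}}{2-2\epsilon}\right),
\label{split}\\
P_{gg}=2C_A\left[\frac{y}{1-y}+\frac{1-y}{y}+y(1-y)\right],\qquad
P_{gq}=C_F\frac{1+(1-y)^2}{y},
\end{gather}
where $C_g=C_A=3$, $C_q=C_F=4/3$, and $q$ stands for any light quark or antiquark.

The traceless part of Eq.~(\ref{split}) has a finite Fourier transform. Using $\int_0^\infty dk\,J_2(kb)/k=1/2$ for the Bessel function $J_2$, we find
\begin{equation}
\int\frac{d^2k}{\pi k^2}\,e^{i\bm b\cdot\bm k}
\left(\frac{k^ik^j}{k^2}-\frac{\delta^{ij}}2\right)
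=-\left(\frac{b^ib^j}{b^2}-\frac{\delta^{ij}}2\right).
\end{equation}
After the sum over the other spins, rotation and reflection invariance restrict the symmetric part of either Born tensor to the form $H_0\delta^{ij}+H_2(P_T^iP_T^j/P_T^2-\delta^{ij}/2)$. The contraction is $-\frac12H_2\cos2\phi$, which vanishes at $\phi=\pi/4$.

The trace part multiplies the spin-averaged Born cross sections, and hence $A_0$. Its Fourier transform is
\begin{equation}
\frac{(\mu^2e^{\gamma_E})^\epsilon}{\pi^{1-\epsilon}}\int\frac{d^{2-2\epsilon}k}{k^2}\,e^{i\bm b\cdot\bm k}
=e^{\epsilon\gamma_E}\Gamma(-\epsilon)\left(\frac{\mu^2b^2}{4}\right)^{\epsilon}
=-\frac1\epsilon-L+O(\epsilon),
\end{equation}
with $L=\ln(\mu^2/\mu_0^2)$. Adding the $\overline{\rm MS}$ counterterm gives, for $y<1$,
\begin{equation}
\left(-\frac1\epsilon-L\right)\left[P_{ga}-\epsilon\,C_F\,y\,\delta_{aq}\right]+\frac{P_{ga}}{\epsilon}
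\;\xrightarrow{\ \epsilon\to0\ }\;-L\,P_{ga}(y)+C_F\,y\,\delta_{aq},
\end{equation}
in agreement with the known coefficient~\cite{CG}. The endpoint $y=1$ overlaps with the soft region. Replacing $P_{gg}$ by the full DGLAP kernel, with its plus prescription, changes only the coefficient of $\delta(1-y)$.

The sum of all the $\delta(1-y)$ terms is finite, because the weight is infrared safe. We denote it by $\alpha_sa_1A_0$. By Eq.~(\ref{conv}) it is independent of $s$. Collecting (i)--(iii),
\begin{equation}
\frac{D}{A_0}=(1+\alpha_sa_1)\,G(x,\mu)+\frac{\alpha_s}{2\pi}\int_x^1dy
\left[-L\sum_aP_{ga}(y)F_a\Big(\frac xy,\mu\Big)+C_F\,y\,\Sigma\Big(\frac xy,\mu\Big)\right].
\label{nlo}
\end{equation}
By the DGLAP equation, the term proportional to $L$ converts $G(x,\mu)$ into $G(x,\mu_0)$. The right-hand side is then $(1+\alpha_sa_1)\cG(x)+O(\alpha_s^2)$, which establishes Eq.~(\ref{DA}). The change $s\to\rho s$ at fixed $x_+$, $M$, $z$ and $t$ leaves $A$ unchanged and sends $x\to x/\rho$, so Eq.~(\ref{main}) follows. The Sudakov logarithms and the virtual corrections cancel together with the fluxes.

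The surviving NLO term can be bounded without choosing a parameterization. Suppose that $0\le\Sigma(x')\le\kappa\,G(x)$ for all $x'\ge x$, at the scale $\mu_0$. Since $\int_x^1y\,dy\le1/2$,
\begin{equation}
1\le\frac{\cG(x)}{G(x,\mu_0)}\le1+\Delta,\qquad \Delta=\frac{\kappa\,\alpha_s(\mu_0)}{3\pi}.
\label{b1}
\end{equation}
If the same condition holds with $x$ replaced by $x/\rho$, then
\begin{equation}
\frac{R(x)}{1+\Delta}\le\frac{G(x/\rho,\mu_0)}{G(x,\mu_0)}\le(1+\Delta)\,R(x).
\label{b2}
\end{equation}
Gluon dominance, as expected at small $x$, corresponds to $\kappa\le1$. For $\mu_0=2$ GeV and $\alpha_s=0.30$ it gives $\Delta\le3.2\%$. For comparison, NLO corrections raise the absolute $D^0$ photoproduction cross section on lead by a factor of 2.1 to 2.5~\cite{BM}.

The ratio thus measures the mean small-$x$ exponent between $x/\rho$ and $x$ as $\lambda=\ln R/\ln\rho$. The NLO term shifts it by at most $\delta\lambda=\ln(1+\Delta)/\ln\rho$. Table~\ref{tab} evaluates these formulas for energies at which the LHC has already run.

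\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline\hline
 & $pPb$ & $pp$\\
\hline
Energies [TeV] & 5.02, 8.16 & 5.36, 13.6\\
$\rho$ & 2.64 & 6.44\\
$R$ for $\lambda=0.2$ & 1.214 & 1.451\\
$R$ for $\lambda=0.3$ & 1.338 & 1.748\\
$R$ for $\lambda=0.4$ & 1.475 & 2.106\\
Largest NLO shift $\delta\lambda$ & 0.032 & 0.017\\
$x/\rho$ for $M=12$ GeV, $z=0.3$ & $2.4\times10^{-4}$ ($Y=3$) & $3.3\times10^{-5}$ ($Y=4.5$)\\
\hline\hline
\end{tabular}
\caption{The ratio for $\cG\propto x^{-\lambda}$, the bound on the NLO shift of the exponent for $\kappa=1$ and $\alpha_s=0.30$, and examples of the kinematic reach. The rapidities refer to the higher energy.}
\label{tab}
\end{table}

For direct photons the cancellation extends to all orders if one accepts transverse momentum dependent (TMD) factorization. This has been checked at one loop~\cite{ZSY,Zhang} and formulated in effective field theory~\cite{CEMS}. It states that, at leading power, the Fourier transform of the $\bm q_T$ spectrum is proportional to
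\begin{equation}
S(\bm b)\left[\mathcal H_0\,xf_1^g(x,b)+\mathcal H_2\cos2\phi\;xh_1^{\perp g}(x,b)\right].
\end{equation}
Here $f_1^g$ and $h_1^{\perp g}$ are the unpolarized and linearly polarized gluon TMDs. The soft and hard factors do not depend on $x$ at fixed $M$ and $\tau$, and evolution multiplies $f_1^g$ by a factor independent of $x$. At $\phi=\pi/4$, Eq.~(\ref{DA}) therefore holds with $\cG=xf_1^g$, whose expansion in collinear distributions is known to three loops~\cite{N3LO}. The NLO result above does not rely on this assumption.

We next recover the distribution itself. Successive ratios already give its shape on a geometric grid,
\begin{equation}
\frac{\cG(x/\rho^{N})}{\cG(x)}=\prod_{j=0}^{N-1}R(x/\rho^{j}).
\end{equation}
The complete function follows if the emitter and neutron dependences separate, $\Phi_k=n_k(x_1)\varphi(z,t)$, as they do in Ref.~\cite{GSS}. Then $D=\bar A(x_+,M)\,\varphi(z,t)\,\cG(x)$, and we treat all three factors as unknown. Take $\cG$ positive and twice continuously differentiable, and let $\ell=\ln x=\ln M^2-\ln z-\ln(x_+s)$. A mixed derivative removes $\bar A$ and $\varphi$:
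\begin{equation}
\chi(\ell)\equiv-\left.\frac{\partial^2\ln|D|}{\partial\ln M^2\,\partial\ln z}\right|_{x_+,t,s}
=\frac{d^2\ln\cG}{d\ell^2}.
\label{chi}
\end{equation}
With binned data this derivative is replaced by the logarithm of a double ratio. Choose a reference point $\ell_0=\ln x_0$. Taylor's formula gives
\begin{equation}
E(x)\equiv\frac{\cG(x)}{\cG(x_0)}=\left(\frac{x}{x_0}\right)^{-\lambda_0}e^{I(\ln x)},\qquad
I(\ell)=\int_{\ell_0}^{\ell}d\ell'\,(\ell-\ell')\,\chi(\ell').
\end{equation}
The only constant, $\lambda_0$, is fixed by $E(x_0/\rho)=R(x_0)$:
\begin{equation}
\lambda_0=\frac{\ln R(x_0)-I(\ell_0-\ln\rho)}{\ln\rho}.
\end{equation}
Thus $E$ is determined by data alone. To normalize it, we integrate the definition of $\cG$ in Eq.~(\ref{main}). The momentum sum rule gives $\int_0^1dx\int_x^1dy\,y\,\Sigma(x/y)=(1-\langle x\rangle_g)/3$, where $\langle x\rangle_g$ is the gluon momentum fraction at $\mu_0$. Therefore
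\begin{equation}
\cG(x)=\left[\langle x\rangle_g+\frac{2\alpha_s(\mu_0)}{9\pi}\big(1-\langle x\rangle_g\big)\right]
\frac{E(x)}{\int_0^1dx'\,E(x')},
\label{rec}
\end{equation}
and Eq.~(\ref{b1}) turns this into a band for $G$.

The lattice value $\langle x\rangle_g=0.402(53)$ at 2 GeV~\cite{ETMC} makes the bracket $0.415(52)$, apart from a flavor-scheme conversion of about $1\%$. This input contributes a $13\%$ normalization error and involves no model of the pion cloud. The integral in Eq.~(\ref{rec}) requires data at large $x$. They can be taken at larger $M$ and negative $Y$, since the scale is set by $b$ and not by $M$. If the local exponent stays below some $\lambda_{\max}<1$ in the unmeasured region $x<x_{\min}$, that region adds at most $x_{\min}E(x_{\min})/(1-\lambda_{\max})$ to the integral.

The second energy is necessary. For any real $\delta$, the replacement
\begin{equation}
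\cG\to x^{\delta}\cG,\qquad \varphi\to z^{\delta}\varphi,\qquad
\bar A\to\left(\frac{x_+s_1}{M^2}\right)^{\delta}\bar A
\end{equation}
multiplies $D$ by $(s_1/s)^\delta$. It leaves $D$ unchanged everywhere at $s=s_1$, for charm and bottom simultaneously, while shifting the small-$x$ exponent by $\delta$. Together with Eq.~(\ref{chi}), this shows that one energy determines $\cG$ exactly up to a factor $Cx^\delta$. No combination of these cross sections at one energy can give the exponent without input on a flux or on the hard factor.

Two less demanding measurements keep part of the cancellation. First, the neutron energy may be poorly resolved. Integrate $D$ over $z_1\le z\le z_2$ and over $t$ at fixed $\xi=zx<z_1$, with the same acceptance in $(z,t)$ at both energies. If $A$ has a fixed sign, the resulting ratio $\bar R$ is the average of $R(\xi/z)$ with the positive weight $|A|\,\cG(\xi/z)$. For every pion flux,
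\begin{equation}
\min_{z_1\le z\le z_2}R(\xi/z)\;\le\;\bar R(\xi)\;\le\;\max_{z_1\le z\le z_2}R(\xi/z).
\end{equation}
Fluxes concentrated near one value of $z$ show that these bounds cannot be improved.

Second, only one heavy meson may be reconstructed. Consider any selection that is the same at both energies in $(z,t)$ and, for the heavy particles, in the rest frame of the emitter. In that frame $P_2\propto s$, so the partonic cross section in Eq.~(\ref{fact}) depends on $x_2$ and $s$ only through $x_2s$. Write $\sigma(s)=\sum_a\int d\ln x_2\,\mathcal W_a(x_2s)F_a(x_2)$, with $F_a=0$ for $x_2>1$. Rescaling $x_2$ gives, for any $\lambda$,
\begin{equation}
\sigma(\rho s)-\rho^\lambda\sigma(s)=\sum_a\int_0^\infty\frac{dx_2}{x_2}\,\mathcal W_a(x_2s)
\left[F_a(x_2/\rho)-\rho^\lambda F_a(x_2)\right].
\label{all}
\end{equation}
This holds at every order in $\alpha_s$, with resolved photons and fragmentation functions included in $\mathcal W_a$. These effects enter the ratio only through the departure of the pion distributions from a common power. Since $D$ is such an observable, the same is true of the terms of order $\alpha_s/(bP_T)$ omitted in Eq.~(\ref{main}).

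We close with the limitations of the method. The results are conditional on Eq.~(\ref{fact}). Other sources of neutrons~\cite{Chang}, or absorption that varies with energy at fixed $x_1$, would violate it. The hypothesis can be tested, because it requires $R$ to depend on $x_+$, $M$, $z$ and $t$ only through $x$. An absorptive factor that is an exact power of the energy would escape this test and shift the exponent. A small violation is expected from the growth of the nucleon--nucleon cross section, about $7\%$ between the two $pPb$ energies. With a nuclear surface diffuseness of 0.55 fm, we estimate that it moves the smallest impact parameter by 0.04 fm out of 8 fm. At $\bar\eta=1$, where $d\ln n/d\ln\bar\eta\simeq-2.3$, this is a calculable effect of about $1\%$.

Equation~(\ref{b2}) bounds the leading-power NLO term only. It does not bound the power corrections, the nonperturbative terms of order $b^2\Lambda_{\rm QCD}^2$, or the higher orders, whose coefficients are enhanced at small $y$. If the parton densities of the photon are counted as $O(\alpha_{em}/\alpha_s)$, the soft and virtual corrections to resolved annihilation are formally of NLO, and they are not included. We expect them to be small, since all resolved channels together supply at most a few percent of $D^0$ photoproduction on lead~\cite{BM}.

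Finally, Eq.~(\ref{main}) refers to heavy quarks, and we have made no detector study. The pair measurement costs rate. Restricting Eq.~(\ref{J}) to $P_T>5$ GeV, with $u=m_Q^2/(m_Q^2+P_T^2)$ and $m_c=1.5$ GeV, keeps $7\%$ of the high-energy charm cross section for $\lambda=0$ and $2\%$ for $\lambda=1/2$. The single-meson ratio of Eq.~(\ref{all}) is the natural first measurement.

\section{Summary}
\label{sec:sum}

Leading neutron measurements give the structure of the pion multiplied by a flux and an absorptive factor, and in UPCs also by a photon flux. We have shown that, within Sullivan factorization, none of these has to be known. The ratio of weighted heavy quark pair cross sections at two beam energies is given at NLO and leading power by Eq.~(\ref{main}), which contains only the pion distributions and $\alpha_s$. Where gluons dominate, it differs at this order from a pure ratio of gluon distributions by at most $3.2\%$ at 2 GeV. Equation~(\ref{rec}) gives the distribution itself in terms of measured cross sections and the gluon momentum fraction. When the fluxes and the hard factor are left free, two energies are both necessary and sufficient to fix its shape. We have also found that at high energies the pair rapidity lies on average $0.6$ to $0.8$ units below the variable used in Ref.~\cite{GSS}, for $0\le\lambda\le1/2$, which should be taken into account in acceptance estimates.

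\end{document}
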